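\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\renewcommand{\Re}{{\rm Re\,}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\numberwithin{equation}{section}

\begin{document}

\title{Mean square of the error term in the asymmetric divisor problem for arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnote[0]{2020 Mathematics Subject Classification: 11N37, 11M06}
\footnote[0]{Key words and phrases: Asymmetric divisor problem, Ivi\'c's conjecture, Moments of the zeta function, Powerful numbers}

\begin{abstract}
Let $\Delta(\ba;x)$ be the error term in the count of solutions of $n_1^{a_1}\cdots n_k^{a_k}\le x$. Ivi\'c conjectured that its mean square on $[1,T]$ is asymptotic to $ET^{1+2g}(\log T)^A$, with an explicit $g$ and some constants $E$ and $A$. Assuming the Riemann hypothesis, we show for every $k$ and every $\ba$ that the mean square has exact order $T^{1+2g}(\log T)^{m^2}$, where $m$ is the number of $j$ with $2a_jg=1$. We prove the conjectured asymptotic formula whenever $m\le2$. For $m\ge3$ the formula involves a twisted $2m$-th moment of $\zeta(s)$ and remains open. We also obtain the mean square formula for $h$-full numbers for every $h$.
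\end{abstract}

\section{Introduction and the statement of results}

Fix $k\ge2$ and a vector $\ba=(a_1,\ldots,a_k)$ of positive integers with $a_1\le\cdots\le a_k$. Write $d(\ba;n)$ for the number of solutions of $n_1^{a_1}\cdots n_k^{a_k}=n$, and put
$$
\Delta(\ba;x)=\sum_{n\le x}d(\ba;n)-H(\ba;x),
$$
where $H(\ba;x)$ is the sum of the residues of $\prod_j\zeta(a_js)x^s/s$. Accounts of this error term are given in \cite{I1} and \cite{Kra}.

Its mean square was evaluated by Cram\'er \cite{C} for $\ba=(1,1)$ and by Tong \cite{Tong} for $\ba=(1,1,1)$. The general case was taken up by Ivi\'c \cite{I2}. Let $g>0$ be the solution of
\begin{equation}\label{defg}
\sum_{j=1}^k\max(1-2a_jg,\,0)=1 .
\end{equation}
Equivalently, $g=\max_{l}(l-1)/(2(a_1+\cdots+a_l))$, which is the number $g_k$ of \cite{I2}. Ivi\'c proved that the mean square is $\Omega(T^{1+2g})$, and that it is $O(T^{1+2g+\eps})$ on the Lindel\"of hypothesis. He conjectured that
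\begin{equation}\label{conj}
\int_1^T\Delta^2(\ba;x)\,dx=(E+o(1))T^{1+2g}(\log T)^A
\end{equation}
for some $E>0$ and $A\ge0$. Zhai and Cao \cite{ZC} proved this for $k=2$. Cao, Tanigawa and Zhai \cite{CTZ} proved it, with $A=0$, under the restriction
\begin{equation}\label{restr}
(k-2)a_k<a_1+\cdots+a_{k-1}.
\end{equation}
Their result is unconditional for $k=3$, and holds for all $k$ on the Lindel\"of hypothesis.

To see what \eqref{restr} means, put
$$
q=\frac1{2g},\qquad m=\#\{j: a_j=q\}.
$$
On the line $\Re s=g$ the factor $\zeta(a_js)$ is evaluated to the left of, on, or to the right of the critical line according as $a_j<q$, $a_j=q$ or $a_j>q$. Condition \eqref{restr} says that only the first case occurs. It excludes $(1,2,\ldots,k)$ for every $k\ge3$, and hence the problem of counting abelian groups, for which Heath-Brown \cite{HB} obtained the upper bound $T^{4/3}(\log T)^{89}$.

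In this paper we remove the restriction. Our first result gives the order of magnitude for every $\ba$, and identifies the exponent $A$.

\begin{thm}
Assume the Riemann hypothesis. For every $k\ge2$, every $\ba$ and all large $T$,
$$
\int_1^T\Delta^2(\ba;x)\,dx\asymp T^{1+2g}(\log T)^{m^2}.
$$
\end{thm}

For the asymptotic formula, put $\sigma_j=\max(a_jg,1-a_jg)$ and
\begin{gather*}
D=\sum_{a_j<q}a_j,\qquad \kappa=\prod_{a_j<q}\Big(\frac{a_j}{2\pi}\Big)^{1-2a_jg},\\
\fS=\prod_p\Big(1-\frac1p\Big)^{m^2}\int_0^1\prod_{j=1}^k\big|1-p^{-\sigma_j}e^{2\pi ia_j\theta}\big|^{-2}d\theta,\\
\gamma_0=\frac1D,\qquad \gamma_1=\frac1{D(D+q)},\qquad \gamma_2=\frac1{12D(D+q)^3(D+2q)}.
\end{gather*}

\begin{thm}
Assume the Riemann hypothesis. If $m\le2$, then
\begin{equation}\label{main}
\int_1^T\Delta^2(\ba;x)\,dx=\Big(\frac{\kappa\,\fS\,\gamma_m}{\pi(1+2g)}+o(1)\Big)T^{1+2g}(\log T)^{m^2}.
\end{equation}
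If $m=0$, the term $o(1)$ is $O(T^{-\eta})$ for some $\eta=\eta(\ba)>0$.
\end{thm}

For $\ba=(1,1)$ the constant is Cram\'er's $(6\pi^2)^{-1}\sum d(n)^2n^{-3/2}$.

\begin{cor}
On the Riemann hypothesis, Ivi\'c's conjecture \eqref{conj} holds in every dimension for every $\ba$ in which no integer occurs more than twice.
\end{cor}

We do not prove \eqref{conj} when $m\ge3$. The remark at the end of the paper shows that the case $\ba=(1,1,2,2,2)$ already implies an asymptotic formula for a twisted sixth moment of $\zeta(s)$.

Some hypothesis is needed in these theorems, because \eqref{conj} for all the vectors $(1,\ldots,1)$ implies the Lindel\"of hypothesis \cite[Theorem 13.4]{Ti}. A proof of the Riemann hypothesis has recently been announced (see the introduction of \cite{P}). We have not examined it, and we keep the hypothesis in all our statements.

The proof applies to a wider class of functions. Let $f$ be an integer-valued multiplicative function such that $f(p^\nu)$ does not depend on $p$, and suppose that $\Phi(z)=\sum_{\nu\ge0}f(p^\nu)z^\nu$ converges for $|z|<1$. Define integers $e_j$ by the formal identity $\Phi(z)=\prod_{j\ge1}(1-z^j)^{-e_j}$. We call $f$ \emph{admissible} if there is a real $q>0$ with
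$$
e_j\ge0\quad(j\le q),\qquad \sum_{j<q}e_j\Big(1-\frac jq\Big)=1 .
$$
Put $g=1/(2q)$. Put $m=e_q$ if $q$ is an integer, and $m=0$ otherwise. Define $\gamma_m$ as before, with
\begin{gather*}
D=\sum_{j<q}je_j,\qquad \kappa=\prod_{j<q}\Big(\frac j{2\pi}\Big)^{e_j(1-2jg)},\\
\fS=\prod_p\Big(1-\frac1p\Big)^{m^2}\int_0^1|\Phi(p^{-g}z)|^2\prod_{j<q}\Big|\frac{1-p^{-jg}z^j}{1-p^{jg-1}z^j}\Big|^{2e_j}d\theta\qquad(z=e^{2\pi i\theta}).
\end{gather*}
Let $\varphi(s)=\sum f(n)n^{-s}$. Let $\Delta_f(x)$ be $\sum_{n\le x}f(n)$ minus the residues of $\varphi(s)x^s/s$ in $\Re s\ge g$.

\begin{thm}
Assume the Riemann hypothesis. For every admissible $f$ we have $\fS>0$, and the conclusions of Theorems 1 and 2 hold for $\Delta_f(x)$.
\end{thm}

Recall that $n$ is $h$-full if $p^h\mid n$ for every prime $p\mid n$.

\begin{cor}
Assume the Riemann hypothesis. Let $h\ge2$, let $f$ be the characteristic function of the $h$-full numbers, and put
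$$
q=\min_{2\le l\le h}\Big(h+\frac h{l-1}+\frac l2\Big).
$$
Then there is a constant $E_h>0$ such that
$$
\int_1^T\Delta_f^2(x)\,dx\sim
\begin{cases}
E_hT^{1+1/q}\log T&\text{if $h=6,10,15,\ldots$ is a triangular number},\\
E_hT^{1+1/q}&\text{otherwise}.
\end{cases}
$$
\end{cor}

In place of the Tong-type identity of \cite{CTZ} we use Parseval's formula, as in \cite{I2} and \cite{HB}, but localized to $x\asymp e^V$. This reduces the problem to mean squares of short pieces of the Dirichlet series of $\zeta^m$, twisted by zeta factors that oscillate at different speeds. The pieces that are short before or after the functional equation are evaluated asymptotically; Conrey and Gonek \cite{CG} use the same symmetry for moments. The others are bounded by the method of Soundararajan \cite{S} and Harper \cite{Ha}, whose untwisted shifted versions are in \cite{Ch} and \cite{Cu}.

Theorem 3, which contains Theorems 1 and 2, is proved in Section 3. Corollary 2 is proved in Section 4.

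\section{The Parseval-type identity of $\Delta_f(x)$}

From now on we assume the Riemann hypothesis and fix an admissible $f$, on which implied constants may depend. We use two standard consequences of the hypothesis. First, for $|t|\ge1$ we have $\zeta(s)\ll|t|^\eps$ if $\Re s\ge\frac12$, and $1/\zeta(s)\ll|t|^\eps$ if $\Re s\ge\frac12+\eps$ \cite[\S14.2]{Ti}. Second, by \cite{S}, for each fixed $\nu>0$,
\begin{equation}\label{sound}
\int_0^T|\zeta(\tfrac12+it)|^{2\nu}dt\ll T(\log T)^{\nu^2+1}.
\end{equation}

Fix $\delta>0$ so small that $[g-5\delta,g+5\delta]$ contains neither $0$ nor the reciprocal of a positive integer, other than $g$ itself. Let $\zeta(s)=\chi(s)\zeta(1-s)$ be the functional equation. Then
\begin{equation}\label{factor}
\varphi(s)=X(s)\,\varphi_-(s)\,\varphi_+(s)\,\zeta(qs)^m,
\end{equation}
where
$$
X(s)=\prod_{j<q}\chi(js)^{e_j},\quad \varphi_-(s)=\prod_{j<q}\zeta(1-js)^{e_j},\quad \varphi_+(s)=\varphi(s)\prod_{j\le q}\zeta(js)^{-e_j}.
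$$
For a large fixed $J$, the function $\varphi_+(s)$ is $\prod_{q<j\le J}\zeta(js)^{e_j}$ times an Euler product that converges absolutely for $\Re s\ge g-4\delta$. Hence $\varphi_\pm(g\pm w)$ is holomorphic for $\Re w\ge-4\delta$ apart from finitely many real poles, and is $O(|w|^\eps)$ there when $|{\rm Im}\,w|\ge1$.

Write $\varphi_\pm(g\pm w)=\sum_nb_\pm(n)n^{-w}$ for large $\Re w$. The functions $b_\pm$ are real and multiplicative. The Euler factors and the choice of $\delta$ give
\begin{equation}\label{bpm}
\sum_{\nu\ge1}|b_\pm(p^\nu)|p^{4\delta\nu}\ll p^{-1/2-\delta},\qquad\text{and hence}\qquad \sum_nb_\pm(n)^2n^{8\delta}<\infty .
\end{equation}
Put
$$
\psi(t)=\varphi_+(g+it)\varphi_-(g+it),\qquad Z(t)=\psi(t)\zeta(\tfrac12+iqt)^m .
$$

Let $W$ be a real smooth function supported in $[-2,2]$. We suppose that its derivatives up to order $B$ are bounded by $1$, where $B$ is a large constant depending on $f$. Put $\widetilde W(w)=\int W(v)e^{-wv}dv$ and $w_2=\int W(v)^2dv$. For a function $A(t)$ and real $y$ define
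$$
A[y](t)=\frac1{2\pi}\int_{|u|\le t^{1/4}}A(t+u)e^{iuy}\widetilde W(-iu)\,du .
$$
Apart from the truncation in $u$, this operation multiplies $\rho^{-it}$ by $W(\log\rho-y)$. We study
$$
\mathcal I(V)=\int e^{-2gv}\Delta_f^2(e^v)\,W(v-V)^2\,dv
$$
for large $V$. Put $D^*=D+mq$ and $\mathcal J=[V/(2D^*),\,2V/D]$. A \emph{weight for} $[\tau_1,\tau_2]$ is a smooth function $0\le\omega\le1$ that is supported in this interval, equals $1$ on $[\tau_1+1,\tau_2-1]$, and has bounded first and second derivatives.

\begin{lem}\label{parseval}
There is $c_0>0$ such that, for any weight $\omega$ for $\mathcal J$,
\begin{equation}\label{ident}
\mathcal I(V)=\frac\kappa\pi\int|Z[y(t)](t)|^2\omega(\log t)\frac{dt}t+O(e^{-c_0V}),
\end{equation}
where
$$
y(t)=V-\sum_{j<q}je_j\log\frac{jt}{2\pi}=V-D\log t+\text{\rm constant}.
$$
Moreover, for $\log t\in\mathcal J$,
\begin{equation}\label{dual}
|Z[y(t)](t)|=|Z^*[y^*(t)](t)|+O(t^{-1+\eps}).
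\end{equation}
Here $Z^*(t)=\overline{\psi(t)}\zeta(\frac12+iqt)^m$ and $y^*(t)=D^*\log t-V+\text{\rm constant}$, and on the right $W(v)$ is replaced by $W(-v)$.
\end{lem}

\proof
By Plancherel's theorem, $\mathcal I(V)=\pi^{-1}\int_0^\infty|F(t)|^2dt$, where
\begin{align*}
F(t)&=\int\Delta_f(e^v)e^{-(g+it)v}W(v-V)\,dv\\
&=\frac1{2\pi i}\int_{(g-\delta)}\frac{\varphi(s)}se^{(s-g-it)V}\widetilde W(g+it-s)\,ds .
\end{align*}
The second expression follows by Mellin inversion on $\Re s=2$ and a shift of the contour, whose residues cancel the main term.

By Stirling's formula and admissibility, $|X(\sigma+it)|\asymp|t|^{1/2-D(\sigma-g)}$. Thus \eqref{factor} gives
$$
F(t)\ll e^{-\delta V}(1+t)^{-1/2+D^*\delta+\eps}.
$$
For $\log t\ge 2V/D-1$ we move to $\Re s=g+\delta$. We cross at most a pole at $s=g$, whose residue is negligible, and obtain $F(t)\ll e^{\delta V}t^{-1/2-D\delta+\eps}$. So the values of $t$ with $\omega(\log t)\ne1$ contribute $O(e^{-\delta V/2})$.

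For $\log t\in\mathcal J$ we deform the contour to pass through the segment $s=g+i(t+u)$, $|u|\le t^{1/4}$. The rest of the contour contributes $O(t^{-2})$, because $B$ is large. On the segment we use
$$
\chi(j(g+it+iu))=\chi(j(g+it))\Big(\frac{jt}{2\pi}\Big)^{-iju}\Big(1+O\Big(\frac{1+u^2}t\Big)\Big)
$$
and $|X(g+it)|^2=\kappa t+O(1)$. This gives
$$
|F(t)|=(\kappa/t)^{1/2}|Z[y(t)](t)|+O(t^{-3/2+\eps}).
$$
Since $Z[y](t)\ll t^\eps$, we obtain \eqref{ident}. For \eqref{dual}, apply the same expansion to $\zeta(\frac12+iq(t+u))^m$ after the functional equation, and take complex conjugates.
\qed

\medskip

Next we approximate $\psi(t)$ by
$$
\psi_Y(t)=\sum_{n_1,n_2\le Y}b_+(n_1)b_-(n_2)(n_1/n_2)^{-it}.
$$
For functions of $t$ we write $\|A\|_\nu^\nu=T^{-1}\int_{T/2}^{3T}|A(t)|^\nu dt$. By Minkowski's inequality, for any real function $y(t)$,
\begin{equation}\label{mink}
\int_T^{2T}|A[y(t)](t)|^2\frac{dt}t\ll\|A\|_2^2 .
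\end{equation}

Let $\xi(p)$ be independent random variables, uniform on the unit circle, and extend $\xi$ multiplicatively to the positive rationals. For random variables, $\|\cdot\|_\nu$ is the $L^\nu$ norm. If $A(t)=\sum A_\rho\rho^{-it}$, we write $A(\xi)=\sum A_\rho\xi(\rho)$. The mean value theorem \cite[Theorem 5.2]{I1} gives
\begin{equation}\label{mvt}
\|A\|_2^2\ll\E|A(\xi)|^2\qquad\text{for }A(t)=\sum_{n\le T}A_nn^{-it}.
\end{equation}
For $\nu\in\mathbb N$, Cauchy's inequality and $d_\nu(nn')\le d_\nu(n)d_\nu(n')$ give
\begin{equation}\label{hyper}
\Big\|\sum A_n\xi(n)\Big\|_{2\nu}^2\le\sum|A_n|^2d_\nu(n).
\end{equation}
For $0\le\eps\le\delta$ put
$$
\psi^{(\eps)}(\xi)=\sum_nb_+(n)n^{-\eps}\xi(n)\sum_nb_-(n)n^{\eps}\overline{\xi(n)} .
$$
Let $\psi^{(\eps)}_Y(\xi)$ be the same product with both sums restricted to $n\le Y$, so that $\psi_Y^{(0)}(\xi)=\psi_Y(\xi)$.

\begin{lem}\label{approx}
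For $1\le Y\le T^{1/5}$ we have $\|\psi\|_4\ll1$ and $\|\psi-\psi_Y\|_4\ll Y^{-\delta}$. The same bounds hold for $\psi^{(\eps)}(\xi)$ and $\psi_Y^{(\eps)}(\xi)$, uniformly in $\eps$ and for all $Y\ge1$.
\end{lem}

\proof
By \eqref{bpm} and \eqref{hyper}, the sums $\sum_{n>Y}b_\pm(n)n^{\mp\eps}\xi(n)$ have $L^8$ norm $O(Y^{-\delta})$, and the complete sums have bounded $L^8$ norm. H\"older's inequality gives the second assertion.

For the first, let $N=[T^{1/4}]-\frac12$ and $T/2\le t\le3T$. Apply Perron's formula on $\Re w=2$, truncated at height $T/4$, and move to $\Re w=-2\delta$. Since $b_\pm(n)\ll1$, we get
$$
\varphi_\pm(g+it)=\sum_{n\le N}b_\pm(n)n^{\mp it}+O(N^{-\delta}).
$$
The fourth power of any part of this sum has length at most $T$. So \eqref{mvt} and \eqref{hyper} give the same $L^8$ bounds as before.
\qed

\medskip

The random variable $\psi^{(\eps)}(\xi)$ is a product of independent factors $\psi^{(\eps)}_p(\xi(p))$, whose partial products converge in every $L^\nu$ by \eqref{hyper}. From \eqref{bpm},
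\begin{equation}\label{local}
|\psi^{(\eps)}_p(z)|^2=1+R_p(z)+O(p^{-1-\delta})\qquad(|z|=1),
\end{equation}
where $R_p(z)\ll p^{-1/2-\delta}$ and $R_p$ has mean zero on the circle. The integral in the definition of $\fS$ is the mean of $|\psi_p^{(0)}(z)|^2|1-p^{-1/2}z^q|^{-2m}$. It is positive, and by \eqref{local} it equals $1+m^2/p+O(p^{-1-\delta})$. Hence the product $\fS$ converges absolutely and $\fS>0$.

\section{Mean square of $\Delta_f(x)$}

For positive rational $\rho$ put
$$
c(\rho)=\sum_{n_1n^q/n_2=\rho}b_+(n_1)b_-(n_2)\frac{d_m(n)}{\sqrt n},
$$
where only $n=1$ occurs if $m=0$. Let $c_Y(\rho)$ be the part with $n_1,n_2\le Y$, and put $Z_Y(t)=\psi_Y(t)\zeta(\frac12+iqt)^m$. If $\log t\in\mathcal J$, $y\ll V$ and $Y\le t$, then
\begin{equation}\label{expand}
Z_Y[y](t)=\sum_\rho c_Y(\rho)W(\log\rho-y)\rho^{-it}+O(t^{-1}).
\end{equation}
To see this, complete the integral over $u$, move it to $\Re(iu)=1$, and integrate term by term. The tails and the pole of $\zeta$ are negligible because $B$ is large.

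Now let $y(t)=y_0+D_0\log t$, with $D_0\ne0$ fixed and $y_0\ll V$. On squaring \eqref{expand} we meet the integrals
$$
I(\rho,\rho')=\int W(\log\rho-y(t))W(\log\rho'-y(t))\Big(\frac{\rho'}\rho\Big)^{it}\omega(\log t)\frac{dt}t .
$$
They vanish unless $\rho\asymp\rho'$, and the integrand is supported on a range $t\asymp T$ determined by $\rho$. Two integrations by parts give
\begin{equation}\label{parts}
I(\rho,\rho')\ll\min\big(1,(T|\log(\rho/\rho')|)^{-2}\big).
\end{equation}

\subsection{Evaluation of the diagonal ranges}

In this subsection $m\ge1$, so $q$ is an integer and $q\ge2$.

\begin{lem}\label{diag}
As $y\to\infty$,
$$
U(y):=\sum_{\rho\le e^y}c(\rho)^2\sim\frac{\fS}{(m^2)!}\Big(\frac yq\Big)^{m^2},
$$
and uniformly for $Y\ge1$,
$$
\sum_{\rho\le e^y}(c(\rho)-c_Y(\rho))^2\ll Y^{-2\delta}y^{2m^2}.
$$
\end{lem}

\proof
For $0<\eps\le\delta$ put $\zeta_\eps=\sum_nd_m(n)n^{-1/2-q\eps}\xi(n)^q$. Then
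$$
\|\zeta_\eps\|_4^4=\sum_nd_{2m}(n)^2n^{-1-2q\eps}\ll\eps^{-4m^2}.
$$
So $\psi^{(\eps)}(\xi)\zeta_\eps$ lies in $L^2$, and its coefficient at $\xi(\rho)$ is $c(\rho)\rho^{-\eps}$. The same argument with $|b_\pm|$ shows that the series defining $c(\rho)$ converges absolutely. By Parseval's identity and \eqref{local},
$$
\sum_\rho c(\rho)^2\rho^{-2\eps}=\prod_p\Big(1+\frac{m^2}{p^{1+2q\eps}}+O(p^{-1-\delta})\Big).
$$
On dividing by $\zeta(1+2q\eps)^{m^2}$ we obtain a uniformly convergent product, which tends to $\fS$ as $\eps\to0$. The terms with $\rho\le1$ stay bounded, as the case $\eps=\delta$ shows. Karamata's Tauberian theorem \cite[Chapter II.7]{Te} gives the first assertion.

For the second, take $\eps=1/y$. The sum is $\ll\|\psi^{(\eps)}-\psi_Y^{(\eps)}\|_4^2\|\zeta_\eps\|_4^2$, and Lemma \ref{approx} applies.
\qed

\begin{lem}\label{short}
Let $\omega$ be a weight for $[\tau_1,\tau_2]\subset\mathcal J$, and let $y(t)=y_0+D_0\log t$ be as above. Suppose that on $\tau_1\le\log t\le\tau_2$ the function $y(t)$ has minimum at most $0$, has maximum $q\lambda\ge0$, and satisfies
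\begin{equation}\label{hyp}
y(t)\le q(\log t-V^{1/4}).
\end{equation}
Then
$$
\int|Z[y(t)](t)|^2\omega(\log t)\frac{dt}t=\frac{w_2\,\fS\,\lambda^{m^2}}{|D_0|\,(m^2)!}+o(V^{m^2}).
$$
The same holds for $Z^*$.
\end{lem}

\proof
Passing from $Z$ to $Z^*$ interchanges $b_+$ and $b_-$. This preserves \eqref{bpm}, Lemma \ref{approx} and $\fS$, so it is enough to treat $Z$.

Take $Y=V^C$ with $C$ large, and put $K=\exp(V^{1/4})$. By \eqref{sound} and Lemma \ref{approx}, for $\log T\asymp V$ we have
$$
\|Z\|_2\ll V^{O(1)},\qquad \|Z-Z_Y\|_2\ll Y^{-\delta}V^{O(1)},
$$
with exponents independent of $C$. By \eqref{mink} we may therefore replace $Z$ by $Z_Y$ at a cost of $O(1)$. By \eqref{expand} it remains to evaluate $\sum_{\rho,\rho'}c_Y(\rho)c_Y(\rho')I(\rho,\rho')$.

\medskip
(i) \emph{The terms $\rho=\rho'$.} By Lemma \ref{diag} we may replace $c_Y$ by $c$ at a cost of $O(1)$. We have $0\le I(\rho,\rho)\le w_2/|D_0|$. For a constant $C_1$, equality holds on the right when $C_1\le\log\rho\le q\lambda-C_1$, and $I(\rho,\rho)=0$ when $\log\rho>q\lambda+C_1$. Lemma \ref{diag} now gives the main term.

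\medskip
(ii) \emph{The terms $\rho\ne\rho'$.} Write $\rho=rn^q$ and $\rho'=r'n'^q$, where $r$ and $r'$ are ratios of integers up to $Y$. Fix these four integers and a dyadic value of $T$. There are $O(Y^4V)$ choices. Put $\theta=(r/r')^{1/q}$, so that $Y^{-1}\le\theta\le Y$. Then $n\asymp M$ and $n'\asymp M'=\theta M$ for some $M$, and \eqref{hyp} gives $M,M'\ll YT/K$. By \eqref{parts} the contribution is
\begin{equation}\label{off}
\ll\frac1{\sqrt{MM'}}\sum_{\theta n\ne n'}d_m(n)d_m(n')\min\Big(1,\frac{Y^2}{K^2|\theta n-n'|^2}\Big).
\end{equation}

Consider first the pairs with $|\theta n-n'|>K^{-1/2}$. The sum of the last factor over either variable, with the other fixed, is $O(Y^4/K)$. By Cauchy's inequality these pairs contribute $\ll V^{O(1)}/K$.

Now suppose that $0<|\theta n-n'|\le K^{-1/2}$. If $\theta$ is rational, its denominator is at most $Y$, and there is no such pair. Let $\theta$ be irrational. For an integer $\ell\ge1$ let $\ell'$ be the integer nearest to $\theta\ell$. Then $(\theta\ell)^q-\ell'^q$ is a non-zero rational with denominator at most $Y^2$, and so
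$$
|\theta\ell-\ell'|\gg Y^{-2}(Y\ell)^{1-q}.
$$
Hence the values of $n$ that occur differ from one another, and from $0$, by at least $K^{1/(2q)}$ when $V$ is large. There are thus $O(MK^{-1/(2q)})$ pairs, and in each pair $n$ and $n'$ determine each other. By H\"older's inequality and $\sum_{n\le x}d_m(n)^4\ll x(\log 2x)^{O(1)}$, these pairs contribute $\ll V^{O(1)}K^{-1/(4q)}$ to \eqref{off}.

Since $K$ exceeds every power of $V$, the terms $\rho\ne\rho'$ contribute $O(1)$ in total.
\qed

\subsection{Estimation of the remaining range}

\begin{lem}\label{upper}
Let $m\ge2$. For large $T$ and any real function $y(t)$,
$$
\int_T^{2T}|Z[y(t)](t)|^2\frac{dt}t\ll(\log T)^{m^2-1}.
$$
\end{lem}

\proof
Put $L=\log T$ and $\mathcal K(u)=\min(L,1/|u|)+\log(2+|u|)$. We shall prove that, for $|u|\le2L$,
\begin{equation}\label{twisted}
\frac1T\int_{T/2}^{3T}|\psi(t)|^2\big|\zeta(\tfrac12+iqt)\zeta(\tfrac12+iq(t+u))\big|^mdt\ll(L\,\mathcal K(u))^{m^2/2}.
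\end{equation}
This suffices. In the definition of $Z[y]$ the part $|u|>L$ is negligible, since $\|Z\|_2\ll L^{O(1)}$. In the other part we take absolute values, expand the square, and use
$$
|\psi(t+u)\psi(t+u')|\le|\psi(t+u)|^2+|\psi(t+u')|^2 .
$$
By \eqref{twisted} the result is
$$
\ll L^{m^2/2}\iint\frac{\mathcal K(u-u')^{m^2/2}}{(1+|u|)^2(1+|u'|)^2}\,du\,du'\ll L^{m^2-1},
$$
because $m^2/2>1$.

The proof of \eqref{twisted} follows Harper \cite{Ha}. By Lemma \ref{approx} and \eqref{sound} we may replace $\psi$ by $\psi_Y$, where $Y=L^C$ and $C$ is large. Proposition 1 of \cite{Ha} states that, for $2\le x\le T^2$ and $T\le t\le2T$,
\begin{multline*}
\log|\zeta(\tfrac12+it)|\le\Re\Big(\sum_{p\le x}\frac{\log(x/p)/\log x}{p^{1/2+1/\log x+it}}+\sum_{p\le\min(\sqrt x,\,\log T)}\frac{1/2}{p^{1+2it}}\Big)\\
+\frac{\log T}{\log x}+O(1).
\end{multline*}
Put $c_1=1/(10qm^2)$, and let $c_2>0$ be sufficiently small in terms of $m$ and $q$. Put $\beta_j=20^{j-1}(\log L)^{-2}$, $x_j=T^{\beta_j}$ and $x_0=1$. Let $I$ be the largest index with $\beta_I\le c_2$. For $1\le j\le l\le I$ define
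\begin{gather*}
G_{j,l}(t)=\sum_{x_{j-1}<p\le x_j}\alpha_l(p)p^{-iqt},\qquad
\alpha_l(p)=\frac m2\cdot\frac{1+p^{-iqu}}{p^{1/2+1/\log x_l}}\cdot\frac{\log(x_l/p)}{\log x_l},\\
Q(t)=\frac m4\sum_{p\le L}\frac{1+p^{-2iqu}}{p^{1+2iqt}}\ll\log\log L .
\end{gather*}
The proposition, applied at heights $\asymp T$, gives for each $l$
\begin{equation}\label{maj}
\big|\zeta(\tfrac12+iqt)\zeta(\tfrac12+iq(t+u))\big|^m\ll e^{2m/\beta_l}\Big|\exp\Big(Q(t)+\sum_{j\le l}G_{j,l}(t)\Big)\Big|^2 .
\end{equation}
Let $s_{j,l}$ be the sum of $|\alpha_l(p)|^2$ over $x_{j-1}<p\le x_j$. Then $s_{1,l}\le m^2\log L$, and $s_{j,l}\le4m^2$ for $j\ge2$. Also
\begin{equation}\label{gauss}
\E|G_{j,l}(\xi)|^{2r}\le r!\,s_{j,l}^r\qquad(r\in\mathbb N).
\end{equation}

Call $j$ \emph{good} at $t$ if $|G_{j,l}(t)|\le\beta_j^{-3/4}$ for all $l\ge j$. For $0\le l\le I$, let $\mathcal S_l$ be the set of $t\in[T/2,3T]$ at which $1,\ldots,l$ are good and, if $l<I$, the index $l+1$ is not. These sets cover the interval.

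By \eqref{mvt} and \eqref{gauss} with $r=[c_1/\beta_1]$, the set $\mathcal S_0$ has measure $\ll TI\,10^{-r}$. Here $r\asymp(\log L)^2$. So H\"older's inequality and \eqref{sound} show that $\mathcal S_0$ contributes $O(1)$ to \eqref{twisted}.

Let $l\ge1$, and put $k_j=[20\beta_j^{-3/4}]$ and $P_j(z)=\sum_{r\le k_j}z^r/r!$. For $|z|\le2\beta_j^{-3/4}$ we have $|e^z|\le(1+O(e^{-k_j}))|P_j(z)|$. Thus on $\mathcal S_l$ the exponential in \eqref{maj} is
$$
\ll\Big|P_1(Q+G_{1,l})\prod_{j=2}^lP_j(G_{j,l})\Big| .
$$
If $l<I$, we also insert the factor
$$
\sum_{l'>l}\big|\beta_{l+1}^{3/4}G_{l+1,l'}\big|^{2r},\qquad r=[c_1/\beta_{l+1}],
$$
which is at least $1$ on $\mathcal S_l$. We then extend the integral to $[T/2,3T]$.

Since $b_-$ is real, $|\psi_Y(t)|$ is the modulus of an ordinary Dirichlet polynomial of length $Y^2$. The products of all these polynomials have length at most $Y^2T^{40qc_2^{1/4}+1/10}\le T$, so \eqref{mvt} applies. As $Y\le x_1$, the different ranges of primes give independent random variables, and the expectation splits into the following factors.

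\medskip
(a) By \eqref{gauss}, the inserted factor has expectation at most $(I-l)\beta_{l+1}^{r/2}$. This is at most $e^{-(2m+1)/\beta_l}$ when $c_2$ is small.

\medskip
(b) For $j\ge2$, distinct powers of $G_{j,l}(\xi)$ are orthogonal. So \eqref{gauss} gives $\E|P_j(G_{j,l})|^2\le\exp(s_{j,l})$.

\medskip
(c) Put $z=Q(\xi)+G_{1,l}(\xi)$. By \eqref{gauss} we have $\|z\|_{4r}\ll(r\log L)^{1/2}$. Since $k_1\asymp(\log L)^{3/2}$, it follows that
$$
\|e^z-P_1(z)\|_4\le\sum_{r>k_1}\frac{\|z\|_{4r}^r}{r!}\ll1 .
$$
Also $\|e^z\|_4\ll L^{O(1)}$ by independence. Lemma \ref{approx} and \eqref{local} therefore give
\begin{align*}
\E|\psi_Y(\xi)P_1(z)|^2&\ll1+\E|\psi^{(0)}(\xi)e^z|^2\\
&\ll\prod_{p\le x_1}\big(1+|\alpha_l(p)|^2+O(p^{-1-\delta})\big)\ll\exp(s_{1,l}).
\end{align*}

We have $e^{2m/\beta_I}\ll1$ and $\sum_le^{-1/\beta_l}\ll1$. Hence the sets $\mathcal S_l$ with $l\ge1$ contribute
$$
\ll\max_l\exp\Big(\sum_{j\le l}s_{j,l}\Big)\le\exp\Big(\frac{m^2}2\sum_{p\le T}\frac{1+\cos(qu\log p)}p\Big).
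$$
Finally,
$$
\sum_{p\le T}\frac{\cos(qu\log p)}p=\log|\zeta(1+1/L+iqu)|+O(1)\le\log\mathcal K(u)+O(1).
$$
This proves \eqref{twisted}.
\qed

\subsection{Proof of Theorem 3}

We evaluate the integral in \eqref{ident}, which we denote by $\mathcal N$.

\medskip
(Case 1) Let $m=0$, and take $Y=e^{V/(16D)}$. By \eqref{mink} and Lemma \ref{approx}, replacing $\psi$ by $\psi_Y$ changes $\mathcal N$ by $O(VY^{-\delta})$. We then use \eqref{expand}.

If $\rho\ne\rho'$ both occur, then $|\log(\rho/\rho')|\gg Y^{-2}$, while $t\ge Y^8$. By \eqref{parts} these terms contribute $O(Y^4\cdot Y^{-12})$. Every $\rho$ that occurs has $|\log\rho|\le\log Y$, so $I(\rho,\rho)=w_2/D$. Also
$$
\sum_\rho c_Y(\rho)^2=\E|\psi_Y(\xi)|^2=\fS+O(Y^{-\delta}).
$$
Hence $\mathcal N=w_2\fS\gamma_0+O(VY^{-\delta})$.

\medskip
(Case 2) Let $m=1$, and put $\tau=2V/(2D+q)$. Write $\omega$ as the sum of a weight for $[\tau,2V/D]$ and a weight for $[V/(2D^*),\tau+1]$.

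On the first interval apply Lemma \ref{short} to $Z$ and $y(t)$, with $|D_0|=D$. On the second use \eqref{dual}, and apply the lemma to $Z^*$ and $y^*(t)$, with $D_0=D+q$. In both cases \eqref{hyp} holds and $\lambda=\tau/2+O(1)$. Therefore
$$
\mathcal N=w_2\fS\frac\tau2\Big(\frac1D+\frac1{D+q}\Big)+o(V)=w_2\fS\gamma_1V+o(V).
$$

\medskip
(Case 3) Let $m\ge2$, and put
$$
\tau'=\frac V{D^*-q}-V^{1/3},\qquad \tau''=\frac V{D+q}+V^{1/3}.
$$
Condition \eqref{hyp} holds for $y(t)$ on $[\tau'',2V/D]$, with $\lambda\sim V/(D+q)$. It holds for $y^*(t)$ on $[V/(2D^*),\tau']$, with $\lambda\sim V/(D^*-q)$. We apply Lemma \ref{short} on these two intervals, and Lemma \ref{upper} on $[\tau'-1,\tau''+1]$. This gives
$$
\mathcal N=\frac{w_2\fS V^{m^2}}{(m^2)!}\Big(\frac1{D(D+q)^{m^2}}+\frac1{D^*(D^*-q)^{m^2}}\Big)+\mathcal R+o(V^{m^2}),
$$
where
$$
0\le\mathcal R\ll(\tau''-\tau')V^{m^2-1}.
$$
For fixed $W\ne0$ it follows that $\mathcal N\asymp V^{m^2}$.

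If $m=2$, then $D^*-q=D+q$, so $\tau''-\tau'=2V^{1/3}$ and $\mathcal R=o(V^4)$. In this case
$$
\mathcal N=\frac{w_2\fS V^4}{24(D+q)^4}\Big(\frac1D+\frac1{D+2q}\Big)+o(V^4)=w_2\fS\gamma_2V^4+o(V^4).
$$

\medskip
It remains to remove the smoothing. For small $\theta>0$ choose smooth functions $W_\pm$ with
$$
W_-(v)^2\le e^{(1+2g)v}\mathbf 1_{[0,1]}(v)\le W_+(v)^2,\qquad \int(W_+^2-W_-^2)\ll\theta,\qquad W_\pm^{(j)}\ll\theta^{-j}.
$$
The quantity
$$
e^{-(1+2g)V}\int_{e^V}^{e^{V+1}}\Delta_f^2(x)\,dx
$$
lies between the two corresponding values of $\mathcal I(V)$. Since $\mathcal I(V)$ is quadratic in $W$, our estimates apply to $W_\pm$ with the error terms multiplied by $O(\theta^{-2B})$.

For $m=0$ take $\theta=e^{-\eta V}$ with $\eta$ small. For $m=1,2$ let $V\to\infty$ and then $\theta\to0$. For $m\ge3$ keep $\theta$ fixed. Summing over $V=\log T-1,\log T-2,\ldots$ proves Theorem 3.
\qed

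\bigskip

\noindent{\it Proof of Theorems 1 and 2.}
Take $f(n)=d(\ba;n)$. Then $e_j$ is the number of $i$ with $a_i=j$, and $f$ is admissible by \eqref{defg}. The two definitions of $D$, $\kappa$ and $\fS$ agree. Finally, $\Delta(\ba;x)-\Delta_f(x)\ll x^{g-\delta}$. By Cauchy's inequality this changes the mean square by $O(T^{1+2g-\delta/2})$.
\qed

\section{Proof of Corollary 2}

For the $h$-full numbers, $\Phi(z)=1+z^h/(1-z)$. For $h\le\nu\le2h+1$, the integer $\nu$ has exactly one partition into parts from $\{h,\ldots,2h-1\}$. Hence
$$
\Phi(z)=\big(1+O(z^{2h+2})\big)\prod_{j=h}^{2h-1}(1-z^j)^{-1}.
$$
Thus $e_j=1$ for $h\le j\le2h-1$, and $e_j=0$ for every other $j\le2h+1$.

The number $q$ of the corollary is $1/(2g)$ for the vector $(h,h+1,\ldots,2h-1)$. The choice $l=2$ shows that $q\le2h+1$. So $f$ is admissible, and $m\le1$.

We have $m=1$ exactly when $q=h+l$ for an integer $l$ with $1\le l\le h-1$. For such a value of $q$, the equation $\sum_{j=h}^{q-1}(q-j)=q$ reads $h=l(l-1)/2$. The condition $l\le h-1$ then holds if and only if $l\ge4$. The corollary follows from Theorem 3.
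\qed

\bigskip

{\bf Remark.} For $m\ge3$ the only term that we have not evaluated is $\mathcal R$. It comes from the pieces of $\zeta^m$ of length between $t$ and $t^{m-1}$.

The difficulty is inherent in the conjecture. Take $\ba=(1,1,2,2,2)$, so that $g=1/4$ and $m=3$. For $1/4<\sigma<1/2$, Parseval's formula (compare \cite[\S12.5]{Ti}) gives
$$
\int_1^\infty\frac{\Delta^2(\ba;x)}{x^{2\sigma+1}}\,dx=\frac1{2\pi}\int_{-\infty}^\infty\frac{|\zeta(s)|^4|\zeta(2s)|^6}{|s|^2}\,dt+O(1),
$$
uniformly as $\sigma\to1/4$. If \eqref{conj} holds, then $A=9$ by Theorem 1. Putting $\sigma=\frac14+\eps$ and using the functional equation, we would obtain a constant $C>0$ such that
$$
\int_1^\infty|\zeta(\tfrac12+2\eps+2it)|^6\,|\zeta(\tfrac34-\eps+it)|^4\,\frac{dt}{t^{1+4\eps}}\sim C\eps^{-10}\qquad(\eps\to0).
$$
This is an asymptotic formula for a twisted sixth moment at distance $\asymp1/\log t$ from the critical line. To our knowledge no such formula is known, even on the Riemann hypothesis.

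\end{document}
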